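\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bfD}{\boldsymbol{\mathcal{D}}}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
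\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Operator-valued product BMO and matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In one parameter, the dual of the operator-valued column Hardy space $H^1_c$ is described by the classical Carleson condition, measured in the operator norm. We show that the biparameter analogue of this fact, the operator-valued Chang--Fefferman theorem, is false. For $d\times d$ matrices, the norm of a functional can exceed its Carleson norm over open sets by a factor of order $\sqrt{\log d}$. The corresponding John--Nirenberg inequality and atomic decomposition fail as well. We also identify the dual space by a sparseness condition, with constants independent of $d$. For this we write the $H^1_c$ norm in terms of matrix-weighted square functions and estimate their reducing operators one variable at a time.
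\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{list}{}{\setlength{\labelwidth}{55pt}\setlength{\leftmargin}{65pt}\setlength{\itemsep}{.3pc}}
\item[$\1_E,\ |E|$] indicator function and Lebesgue measure of a set $E$;
\item[$\La f\Ra_E$] the mean value $|E|^{-1}\int_E f$;
\item[$M_d$] the complex $d\times d$ matrices, with scalars regarded as multiples of the identity;
\item[$\tr,\ \tau$] the trace on $M_d$ and the normalized trace $\tau:=d^{-1}\tr$;
\item[$\|A\|,\ \|A\|_2$] operator norm and Hilbert--Schmidt norm of $A$;
\item[$A\leq B$] $B-A$ is positive semidefinite;
\item[$\cD,\ \bfD$] the dyadic intervals in $\R$ and the dyadic rectangles in $\R\times\R$.
\end{list}

We write $x\lesssim_p y$ if $x\leq Cy$ with $C$ depending on $p$ alone. No implicit constant in this paper depends on $d$.

\section{Introduction}

C.~Fefferman's theorem identifies the dual of $H^1(\R)$ with BMO, a space that can be described by a Carleson condition on intervals. On $\R\times\R$ the corresponding condition on rectangles is too weak, as L.~Carleson \cite{carleson} discovered. The work of S.-Y.~A.~Chang and R.~Fefferman \cite{chang}, \cite{fefferman}, \cite{chang-fefferman}, and of A.~Bernard \cite{bernard} in the dyadic case, showed that duality is restored if one tests on all open sets. The multiparameter theory of Hardy spaces rests on this result.

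The one-parameter theory has a very satisfactory operator-valued version. G.~Pisier and Q.~Xu \cite{pisier-xu} proved Fefferman's theorem for noncommutative martingales, T.~Mei \cite{mei} proved it for operator-valued functions on the line, and G.~Hong and Z.~Yin \cite{hong-yin} described Mei's spaces by wavelets. The Carleson condition keeps its classical form there: one tests on intervals and takes the operator norm. John--Nirenberg inequalities and atomic decompositions are available too \cite{mei}, \cite{junge-musat}, \cite{hong-mei}. For $d\times d$ matrices all these results hold uniformly in $d$, although the closely related Carleson embedding theorem does not \cite{nptv}.

In two parameters, a theory of matrix weights was initiated by K.~Domelevo, S.~Kakaroumpas, S.~Petermichl and O.~Soler i Gibert \cite{dkps}. It now includes the strong maximal function \cite{vuorinen}, matrix-weighted product BMO \cite{ks} and Besov--Triebel--Lizorkin-type spaces \cite{bchyy}. In these works $d$ is fixed and the constants may depend on it. For fixed $d$, the unweighted Chang--Fefferman theorem holds simply because it holds for each entry. Whether it holds for operator-valued functions, that is, uniformly in $d$, has to our knowledge not been decided.

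In this paper we show that it does not, and we find the condition that replaces it. Let us introduce the objects involved. We identify a function with its sequence of Haar or wavelet coefficients. For a finitely supported sequence $f=(f_R)_{R\in\bfD}$ in $M_d$, the column square function and the column Hardy norm are
\[
Sf:=\bigg(\sum_{R\in\bfD}f_R^*f_R\frac{\1_R}{|R|}\bigg)^{1/2},\qquad \|f\|_{H^1_c}:=\int_{\R^2}\tr Sf(x)\dd x.
\]
An arbitrary sequence $b=(b_R)_{R\in\bfD}$ in $M_d$ acts on such $f$ by $(f,b):=\sum_R\tr(b_R^*f_R)$. The two norms to be compared are
\[
\|b\|_*:=\sup_{\|f\|_{H^1_c}\leq1}|(f,b)|,\qquad
\|b\|_{\BMO_c}:=\sup_{\Omega}\bigg\|\frac1{|\Omega|}\sum_{R\subseteq\Omega}b_R^*b_R\bigg\|^{1/2},
\]
where $\Omega$ runs over the nonempty open sets of finite measure. Their one-parameter counterparts agree up to a factor of $\sqrt2$. Our main result is that in two parameters there is no such bound.

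\begin{thm}
\label{t: main}
Let $n\geq1$ and $d=2^n$. There exists a finitely supported sequence $b$ of positive semidefinite $d\times d$ matrices, carried by rectangles in $[0,1)^2$, such that
\[
\|b\|_{\BMO_c}\leq3\qquad\text{and}\qquad\|b\|_*\geq\frac{\sqrt n}{4}.
\]
\end{thm}

The coefficients are self-adjoint, so it does not help to impose the Carleson condition on $b_Rb_R^*$ in addition.

To describe the dual space, let $\Lambda(b)$ be the least $\Lambda\in[0,\infty]$ for which there are measurable functions $\f_R:\R^2\to M_d$, with $\f_R\geq0$ and $\f_R=0$ outside $R$, such that
\begin{equation}
\label{sparse}
b_R^*b_R\leq\int_R\f_R\quad\forall R\in\bfD,\qquad\qquad\sum_{R\in\bfD}\f_R\leq\Lambda\quad\text{a.e.}
\end{equation}

\begin{thm}
\label{t: duality}
For every $d$ and every sequence $b$ in $M_d$ the following hold.
\begin{enumerate}
\item We have
\[
\|b\|_*^2=\sup_W\frac{\sum_{R\in\bfD}\tr\big(b_R^*b_R\La W\Ra_R^{-1}\big)}{\int\tr W^{-1}},
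\]
where $W$ runs over the matrix weights with integrable inverse.
\item We have $\Lambda(b)\leq\|b\|_*^2\leq4\Lambda(b)$.
\end{enumerate}
\end{thm}

See Section \ref{s: background} for the terminology and for the relation between \eqref{sparse} and sparse families. Theorem \ref{t: duality} is proved in Section \ref{s: square functions}, and Theorem \ref{t: main} in Sections \ref{s: construction}--\ref{s: H1}. In Section \ref{s: consequences} we pass to infinite dimensions. There we also show that the John--Nirenberg inequality holds uniformly in $d$ for $\|\cdot\|_*$ but not for $\|\cdot\|_{\BMO_c}$, and that $H^1_c$ has no uniform decomposition into Mei-type atoms on open sets. We do not know whether the rate $\sqrt{\log d}$ is optimal (see Question \ref{q: growth}).

\subsection{Difficulties of proofs}

The scalar proof of duality uses the level sets of $Sf$, and a matrix-valued square function has no useful level sets. We replace them by a matrix weight. As in \cite{dkps}, we put the weight inside the square function, where in $L^2$ it can be exchanged for its reducing operators $\La W\Ra_R^{1/2}$. The $H^1_c$ norm is then an infimum of Hilbert space norms, each of which is easy to dualize. We also iterate reducing operators, a step that resembles one in \cite{dkps}: the average of $W$ in one variable is regarded as a weight in the other. Our weights need not satisfy any Muckenhoupt condition, so the one-parameter input is a different one, namely the Fefferman inequality of \cite{pisier-xu}.

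For Theorem \ref{t: main}, the point is that $\|b\|_{\BMO_c}$ only involves the scalar sequences $|b_Re|$ with $e\in\C^d$ fixed, whereas a weight can follow directions that vary from point to point. We need rank one projections, attached to overlapping rectangles, that accumulate in a few directions at a typical point but in no fixed direction on any open set. The two variables are used to hide random information from some rectangles and reveal it to others. Two rectangles through a point then make conditionally independent choices, as in Carleson's counterexample. The choices are made from two different bases of $\C^2$, and a fixed vector cannot be aligned with both.

Finally, the projections do not commute, so we cannot measure their accumulation by counting. We use a determinant inequality instead.

\section{Background}
\label{s: background}

\subsection{Dyadic grids}

For a positive integer $N$, set $Q_N:=[-2^N,2^N)$. Let $\cD_N$ consist of the dyadic intervals in $Q_N$ of length at least $2^{-N}$, and let $\bfD_N:=\cD_N\times\cD_N$. Once $N$ is fixed, a \emph{step function} on $Q_N$ or $Q_N^2$ is a function that is constant on the dyadic intervals or squares of side $2^{-N}$. The quantities $Sf$, $\|f\|_{H^1_c}$ and $\|b\|_*$ are defined for sequences indexed by $\cD_N$ or $\bfD_N$ by the same formulas as above.

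A \emph{matrix weight} is a locally integrable $M_d$-valued function $W$ that is positive definite a.e. Its \emph{reducing operator} over $R$ is $\cW_R:=\La W\Ra_R^{1/2}$. We will use that $0<A\leq B$ implies $B^{-1}\leq A^{-1}$ and $A^{1/2}\leq B^{1/2}$.

\subsection{Product BMO and product \texorpdfstring{$H^1$}{H1}}

Our statements concern coefficient sequences, so they apply to any orthonormal wavelet basis indexed by $\bfD$. The Haar basis gives the dyadic spaces. Smooth wavelets give the non-dyadic ones, defined as in \cite{dkps} for scalars and as in \cite{hong-yin} in one parameter.

\subsection{Sparse families}

We recall a theorem of T.~S.~H\"anninen \cite{hanninen}. If numbers $\lambda_R\geq0$ satisfy $\sum_{R\subseteq\Omega}\lambda_R\leq C|\Omega|$ for all open $\Omega$, then there are pairwise disjoint sets $E_R\subseteq R$ with $\lambda_R\leq C|E_R|$. Condition \eqref{sparse} is the matrix version of this conclusion, with $\f_R$ in the place of $C\1_{E_R}$.

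Applying H\"anninen's theorem to $\lambda_R=\tr(b_R^*b_R)$, we get the second inequality in
\begin{equation}
\label{trivial}
\|b\|_{\BMO_c}^2\leq\Lambda(b)\leq d\,\|b\|_{\BMO_c}^2.
\end{equation}
The first one follows by summing \eqref{sparse} over $R\subseteq\Omega$.

\section{Matrix-weighted square functions}
\label{s: square functions}

In this section we prove Theorem \ref{t: duality}.

\subsection{The Hardy norm as an infimum over weights}

The weight can enter the square function pointwise or through its reducing operators:
\[
S_Wf:=\bigg(\sum_R\|f_RW^{1/2}\|_2^2\frac{\1_R}{|R|}\bigg)^{1/2},\qquad
\widetilde S_Wf:=\bigg(\sum_R\|f_R\cW_R\|_2^2\frac{\1_R}{|R|}\bigg)^{1/2}.
\]
These are the square functions of \cite[Section 5]{dkps} for the exponent $2$, applied to the columns of $f_R^*$. They are scalar-valued, and
\begin{equation}
\label{two square functions}
\int\tr\big((Sf)^2W\big)=\|S_Wf\|_{L^2}^2=\|\widetilde S_Wf\|_{L^2}^2=\sum_R\|f_R\cW_R\|_2^2.
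\end{equation}
The next lemma is a standard change of density.

\begin{lm}
\label{l: weights}
The formula in part (1) of Theorem \ref{t: duality} holds. It also holds for sequences indexed by $\cD_N$ or $\bfD_N$, with $W$ running over the step weights on $Q_N$ or $Q_N^2$ respectively.
\end{lm}

\begin{proof}
We claim that
\begin{equation}
\label{infimum}
\|f\|_{H^1_c}=\inf_W\|\widetilde S_Wf\|_{L^2}\bigg(\int\tr W^{-1}\bigg)^{1/2}.
\end{equation}
We have $\tr Sf\leq\|(Sf)W^{1/2}\|_2\|W^{-1/2}\|_2$, so the inequality $\leq$ follows from the Cauchy--Schwarz inequality and \eqref{two square functions}. For the converse take $W:=(Sf+\e\rho)^{-1}$, where $\rho(x):=e^{-|x|}$ on $\R^2$ and $\rho:=1$ in the two finite settings. Then $\|\widetilde S_Wf\|_{L^2}^2\leq\|f\|_{H^1_c}$ by \eqref{two square functions}, while $\int\tr W^{-1}\to\|f\|_{H^1_c}$ as $\e\to0$. This proves \eqref{infimum}.

For fixed $W$ we have $\tr(b_R^*f_R)=\tr((b_R\cW_R^{-1})^*f_R\cW_R)$, and therefore
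\[
\sup_{f\neq0}\frac{|(f,b)|^2}{\|\widetilde S_Wf\|_{L^2}^2}=\sum_R\|b_R\cW_R^{-1}\|_2^2=\sum_R\tr\big(b_R^*b_R\La W\Ra_R^{-1}\big).
\]
It remains to insert \eqref{infimum} in the definition of $\|b\|_*$ and to interchange the two suprema.
\end{proof}

\subsection{One-parameter reducing operators}

Fix $N$. Let $\cP$ be the set of families $(\f_R)$ of positive semidefinite step functions such that $\f_R=0$ outside $R$ and $\sum_R\f_R\leq1$. Here $R$ runs over $\cD_N$ or $\bfD_N$, according to the context. For any matrices $u_R\geq0$ we have
\begin{equation}
\label{min max}
\min\bigg\{\int\tr V:\ V\geq u_R\text{ on }R\text{ for all }R\bigg\}=\max_{\f\in\cP}\sum_R\tr\bigg(u_R\int\f_R\bigg),
\end{equation}
where $V$ runs over self-adjoint step functions. This is Lemma \ref{l: min max} in the appendix, applied on each interval or square of side $2^{-N}$.

The following is the Fefferman inequality of Pisier--Xu \cite{pisier-xu}. We repeat its short proof.

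\begin{lm}
\label{l: fefferman}
Let $(b_I)_{I\in\cD_N}$ satisfy $\sum_{I\subseteq K}b_I^*b_I\leq|K|$ for all $K\in\cD_N$. Then $\|b\|_*\leq\sqrt2$.
\end{lm}

\begin{proof}
Given $f$ and $\e>0$, set
\[
S_I:=\bigg(\e^2+\sum_{K\supseteq I}\frac{f_K^*f_K}{|K|}\bigg)^{1/2},\qquad
T_I:=\bigg(\e^2+\sum_{K\supsetneq I}\frac{f_K^*f_K}{|K|}\bigg)^{1/2},
\]
and $D_I:=S_I-T_I\geq0$. By telescoping, $S_I=\e+\sum_{K\supseteq I}D_K$ and
\[
\sum_I|I|\tr D_I=\int_{Q_N}\tr\big((\e^2+(Sf)^2)^{1/2}-\e\big)\leq\|f\|_{H^1_c}.
\]
Expanding $\tr(D_IS_I^{-1}D_I)\geq0$, we find $\tr((S_I^2-T_I^2)S_I^{-1})\leq2\tr D_I$. Hence
\[
\sum_I\tr(f_I^*f_IS_I^{-1})\leq2\|f\|_{H^1_c}.
\]
On the other hand,
\[
\sum_I\tr(b_I^*b_IS_I)=\e\sum_I\|b_I\|_2^2+\sum_K\tr\bigg(D_K\sum_{I\subseteq K}b_I^*b_I\bigg)\leq\e\sum_I\|b_I\|_2^2+\|f\|_{H^1_c}.
\]
By the Cauchy--Schwarz inequality, $|(f,b)|^2$ is at most the product of the left-hand sides of the last two displays. Now let $\e\to0$.
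\end{proof}

We turn this into a maximal inequality. The result is a dual form of an inequality of M.~Junge and Xu \cite[Section 7]{junge-xu}.

\begin{lm}
\label{l: one parameter maximal}
For every step weight $W$ on $Q_N$ there is a step weight $V$ such that
\[
\La W\Ra_I^{-1}\leq V\ \text{ on }I\quad\forall I\in\cD_N,\qquad\qquad\int\tr V\leq2\int\tr W^{-1}.
\]
\end{lm}

\begin{proof}
If $\f\in\cP$, then $b_I:=(\int\f_I)^{1/2}$ satisfies the assumption of Lemma \ref{l: fefferman}. By Lemma \ref{l: weights},
\[
\sum_I\tr\bigg(\La W\Ra_I^{-1}\int\f_I\bigg)\leq2\int\tr W^{-1}.
\]
Now apply \eqref{min max} with $u_I:=\La W\Ra_I^{-1}$. The minimizer $V$ is positive definite because the $u_I$ are.
\end{proof}

\subsection{Biparameter reducing operators}

\begin{prop}
\label{p: maximal}
For every step weight $W$ on $Q_N^2$ there is a step weight $V$ such that
\[
\La W\Ra_R^{-1}\leq V\ \text{ on }R\quad\forall R\in\bfD_N,\qquad\qquad\int\tr V\leq4\int\tr W^{-1}.
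\]
\end{prop}

\begin{proof}
Consider the sliced weights $W_I(x_2):=\La W(\cdot,x_2)\Ra_I$. For each $x_2$, apply Lemma \ref{l: one parameter maximal} to $W(\cdot,x_2)$. This yields a step weight $U$ on $Q_N^2$ with $\int\tr U\leq2\int\tr W^{-1}$ and
\[
W_I(x_2)\geq U(x_1,x_2)^{-1},\qquad\forall x_1\in I,\ x_2\in Q_N.
\]
Next, for each $x_1$, apply the same lemma to $U(x_1,\cdot)^{-1}$, and call the result $V(x_1,\cdot)$. Then $\int\tr V\leq2\int\tr U$. If $(x_1,x_2)\in I\times J$, then
\[
\La W\Ra_{I\times J}=\La W_I\Ra_J\geq\La U(x_1,\cdot)^{-1}\Ra_J\geq V(x_1,x_2)^{-1}.
\]
Taking inverses completes the proof.
\end{proof}

\subsection{The dual space}

\begin{proof}[Proof of Theorem \ref{t: duality}]
Part (1) is contained in Lemma \ref{l: weights}. For part (2), observe that $\|b\|_*$ and $\Lambda(b)$ are the suprema over $N$ of their values on the restrictions of $b$ to $\bfD_N$. For $\|b\|_*$ this is clear. For $\Lambda(b)$ one takes weak* limits of the functions $\f_R$ along a diagonal subsequence. We may thus assume that $b$ is indexed by $\bfD_N$. Write $A_R:=b_R^*b_R$.

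Suppose that \eqref{sparse} holds. Let $W$ be a step weight, and let $V$ be given by Proposition \ref{p: maximal}. Then
\[
\sum_R\tr(A_R\La W\Ra_R^{-1})\leq\sum_R\int_R\tr(\f_RV)\leq\Lambda\int\tr V\leq4\Lambda\int\tr W^{-1}.
\]
By Lemma \ref{l: weights}, $\|b\|_*^2\leq4\Lambda(b)$.

Conversely, suppose that $\|b\|_*\leq1$. Let $\cK$ be the set of self-adjoint families $(B_R)$ such that $B_R\leq\int\f_R$ for all $R$, for some $\f\in\cP$. It is convex, and it is closed since $\cP$ is compact. By homogeneity it suffices to show that $(A_R)\in\cK$. If this is false, there are self-adjoint $u_R$ with
\[
\sum_R\tr(A_Ru_R)>\sup_{B\in\cK}\sum_R\tr(B_Ru_R).
\]
The supremum is finite, which forces $u_R\geq0$. By \eqref{min max} it equals $\int\tr V$ for a step function $V$ with $V\geq u_R$ on $R$ for all $R$. Set $W:=(V+\e)^{-1}$. On $R$ we have $W\leq(u_R+\e)^{-1}$, so $u_R\leq\La W\Ra_R^{-1}$. Lemma \ref{l: weights} now gives
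\[
\sum_R\tr(A_Ru_R)\leq\int_{Q_N^2}\tr(V+\e),
\]
which is a contradiction for small $\e$.
\end{proof}

\section{A biparameter family of projections}
\label{s: construction}

Here we construct the sequence of Theorem \ref{t: main}. Fix $n\geq1$ and $d=2^n$. We regard $[0,1)^2$ as a probability space and denote integration over it by $\E$.

\subsection{Four projections}

Set
\[
\sigma_1:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\sigma_3:=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
P_t:=\frac12\Big(1+\cos\frac{\pi t}2\,\sigma_3+\sin\frac{\pi t}2\,\sigma_1\Big),\quad t\in\Z/4\Z.
\]
The $P_t$ are the four rank one projections $(1\pm\sigma_3)/2$ and $(1\pm\sigma_1)/2$, familiar from S.~Wiesner's conjugate coding \cite{wiesner}. Their average is $1/2$, and
\begin{equation}
\label{symmetry}
\sigma_3P_t\sigma_3=P_{-t},\qquad\sigma_1P_t\sigma_1=P_{2-t}.
\end{equation}

\begin{lm}
\label{l: uncertainty}
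Let the $P_t$ act on one tensor factor of $\C^d=(\C^2)^{\otimes n}$. Then
\[
\frac14\sum_t\La P_te,e\Ra^2\leq\frac38|e|^4,\qquad\forall e\in\C^d.
\]
\end{lm}

\begin{proof}
Set $s_j:=\La\sigma_je,e\Ra$. The matrix $\cos\theta\,\sigma_3+\sin\theta\,\sigma_1$ is unitary for every $\theta$, so $s_1^2+s_3^2\leq|e|^4$. The left-hand side equals $\frac14|e|^4+\frac18(s_1^2+s_3^2)$.
\end{proof}

With a single basis of $\C^2$ the constant would be $1/2$. What we need is that it is strictly smaller.

\subsection{Encoding a tree in two variables}

For $0\leq k\leq n$, divide $\{1,\dots,d\}$ into $2^k$ blocks of $2^{n-k}$ consecutive integers. We call these the blocks of level $k$, and we write $v_k(i)$ for the one containing $i$. Let $\cT$ be the set of the $2d-2$ blocks of levels $1,\dots,n$.

Label the first $2d-2$ digits of $x_1$ in base $4$ as $\xi_v$, $v\in\cT$, in an order in which $\min v$ is nondecreasing. Label the first $2d-2$ digits of $x_2$ in base $4$ as $\eta_v$, $v\in\cT$, in an order in which $\max v$ is nonincreasing. All these digits are independent and uniformly distributed in $\Z/4\Z$. Define
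\[
\omega_v:=\xi_v+\eta_v\in\Z/4\Z,\qquad v\in\cT.
\]
For $1\leq i\leq j\leq d$, let $\cF_{ij}=\cF_{ji}$ be the $\sigma$-algebra generated by
\[
\{\xi_v:\ \min v\leq i\}\cup\{\eta_v:\ \max v\geq j\}.
\]
Let $\E_{ij}$ be the corresponding conditional expectation, and set $\cF_i:=\cF_{ii}$.

\begin{lm}
\label{l: filtration}
The following hold.
\begin{enumerate}
\item The atoms of $\cF_i$ are dyadic rectangles, whose width strictly decreases with $i$.
\item For fixed $i$, the $\sigma$-algebras $\cF_{ij}$ decrease as $j$ moves away from $i$ in either direction.
\item $\cF_i$ and $\cF_j$ are conditionally independent given $\cF_{ij}$.
\item If $v$ contains both $i$ and $j$, then $\omega_v$ is $\cF_{ij}$-measurable. The remaining $\omega_v$ are independent and uniformly distributed, conditionally on $\cF_{ij}$.
\end{enumerate}
\end{lm}

\begin{proof}
In each variable, the generators of $\cF_i$ form an initial string of digits. The digit $\xi_{\{i\}}$ is a generator of $\cF_i$ but not of $\cF_{i-1}$. This gives (1), and (2) is clear from the definition. For (3), note that the generators common to $\cF_i$ and $\cF_j$ are exactly those of $\cF_{ij}$. Finally, $\xi_v$ and $\eta_v$ are both generators of $\cF_{ij}$ if and only if $i,j\in v$. For every other $v$, the sum $\omega_v$ contains a uniformly distributed digit that occurs neither among the generators nor in any other $\omega_{v'}$. This gives (4).
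\end{proof}

\subsection{The sequence}

For $1\leq i\leq d$, consider the rank one projection
\[
a_i:=P_{\omega_{v_1(i)}}\otimes\dots\otimes P_{\omega_{v_n(i)}}\in M_d.
\]
By Lemma \ref{l: filtration} (4) it is constant on the atoms of $\cF_i$. If $R$ is an atom of $\cF_i$, we set $b_R:=|R|^{1/2}a_i|_R$. This is unambiguous by Lemma \ref{l: filtration} (1). For all other $R\in\bfD$ we set $b_R:=0$. Then
\begin{equation}
\label{F}
(Sb)^2=F_n:=\sum_{i=1}^da_i\ \text{ on }[0,1)^2,\qquad\tau(F_n)=1,\qquad(b,b)=d.
\end{equation}

\section{Handling the Carleson condition}
\label{s: Carleson}

In this section we show that $\|b\|_{\BMO_c}\leq3$. Fix a unit vector $e\in\C^d$, and consider the scalar functions
\[
\alpha_i:=\La a_ie,e\Ra\in[0,1],\qquad i=1,\dots,d.
\]

\subsection{Estimates for a fixed index}

Fix $i$, and set $X_j:=\E_{ij}\alpha_i$ for $j\neq i$.

\begin{lm}
\label{l: packing}
For $j>i$ we have
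\[
\E_{ij}\sum_{i<j'\leq j}X_{j'}^2\leq2X_j.
\]
The same holds for $j<i$, with the sum taken over $j\leq j'<i$.
\end{lm}

\begin{proof}
For $0\leq k\leq n$, set
\[
\Pi_k:=P_{\omega_{v_1(i)}}\otimes\dots\otimes P_{\omega_{v_k(i)}}\otimes1\otimes\dots\otimes1,\qquad Y_k:=|\Pi_ke|^2\leq1.
\]
Let $k(j)\leq n-1$ be the largest $k$ with $j\in v_k(i)$. Since the $P_t$ have average $1/2$, Lemma \ref{l: filtration} (4) gives
\[
X_j=2^{k(j)-n}Y_{k(j)}.
\]
Now fix $j$ and write $k:=k(j)$. Apply Lemma \ref{l: uncertainty} to the vector $\Pi_le$ and the tensor factor $l+1$. It shows that the average of $Y_{l+1}^2$ over $\omega_{v_{l+1}(i)}$ is at most $\frac38Y_l^2$. By Lemma \ref{l: filtration} (4) and iteration,
\[
\E_{ij}Y_l^2\leq(3/8)^{l-k}Y_k^2,\qquad k\leq l\leq n.
\]
The blocks are intervals, so $k(j')\geq k$ whenever $j'$ lies between $i$ and $j$. Moreover, there are $2^{n-l-1}$ indices $j'$ with $k(j')=l$. Hence the quantity to be estimated is at most
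\[
\sum_{l=k}^{n-1}2^{n-l-1}\,4^{l-n}\Big(\frac38\Big)^{l-k}Y_k^2
=2^{k-n-1}Y_k^2\sum_{l=k}^{n-1}\Big(\frac34\Big)^{l-k}\leq2^{k-n+1}Y_k=2X_j.\qedhere
\]
\end{proof}

The next lemma follows by the usual stopping time argument for Carleson embeddings.

\begin{lm}
\label{l: embedding}
If $0\leq g\leq\alpha_i$, then $\sum_{j\neq i}\E\big[(\E_{ij}g)^2\big]\leq8\,\E g$.
\end{lm}

\begin{proof}
We bound the sum over $j>i$ by $4\,\E g$. The sum over $j<i$ is treated in the same way. Since $0\leq\E_{ij}g\leq X_j$, we have
\begin{equation}
\label{layer cake}
(\E_{ij}g)^2=\int_0^12t\,X_j^2\,\1_{\{\E_{ij}g>tX_j\}}\dd t.
\end{equation}
Fix $t\in(0,1)$. Let $B_j$ be the event that $j$ is the largest index exceeding $i$ for which $\E_{ij}g>tX_j$. These events are disjoint, and $B_j\in\cF_{ij}$ by Lemma \ref{l: filtration} (2). Lemma \ref{l: packing} gives
\begin{align*}
\sum_{j'>i}\E\big[X_{j'}^2\1_{\{\E_{ij'}g>tX_{j'}\}}\big]
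&\leq\sum_{j>i}\E\bigg[\1_{B_j}\sum_{i<j'\leq j}X_{j'}^2\bigg]\leq2\sum_{j>i}\E[\1_{B_j}X_j]\\
&\leq\frac2t\sum_{j>i}\E[\1_{B_j}\E_{ij}g]\leq\frac2t\,\E g.
\end{align*}
We multiply by $2t$, integrate over $(0,1)$ and use \eqref{layer cake}.
\end{proof}

\subsection{Open sets}

We conclude with a second moment argument in the style of A.~C\'ordoba \cite{cordoba}.

\begin{prop}
\label{p: Carleson}
We have $\|b\|_{\BMO_c}\leq3$.
\end{prop}

\begin{proof}
Let $\Omega$ be open. Let $\Omega_i$ be the union of the atoms of $\cF_i$ contained in $\Omega$, and set $g_i:=\alpha_i\1_{\Omega_i}$ and $G:=\sum_ig_i$. Then $G$ vanishes outside $\Omega$, and
\[
\E G=\sum_{R\subseteq\Omega}\La b_R^*b_Re,e\Ra.
\]
Each $g_i$ is $\cF_i$-measurable. For $i\neq j$, Lemma \ref{l: filtration} (3) therefore gives
\[
2\,\E[g_ig_j]=2\,\E\big[(\E_{ij}g_i)(\E_{ij}g_j)\big]\leq\E\big[(\E_{ij}g_i)^2\big]+\E\big[(\E_{ij}g_j)^2\big].
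\]
Using $g_i^2\leq g_i$ and Lemma \ref{l: embedding}, we obtain
\[
\E[G^2]\leq\E G+\sum_i\sum_{j\neq i}\E\big[(\E_{ij}g_i)^2\big]\leq9\,\E G.
\]
Thus $(\E G)^2\leq|\Omega|\,\E[G^2]\leq9|\Omega|\,\E G$, and so $\E G\leq9|\Omega|$. Since the unit vector $e$ was arbitrary, $\sum_{R\subseteq\Omega}b_R^*b_R\leq9|\Omega|$.
\end{proof}

\section{Handling the square function}
\label{s: H1}

By \eqref{F} we have $\|b\|_{H^1_c}=d\,\Phi_n$, where
\[
\Phi_n:=\E\,\tau(F_n^{1/2}).
\]
We set $F_0:=1\in M_1$, so that $\Phi_0=1$. Note that $0<\Phi_n\leq1$, because $\tau(F_n)=1$. Throughout this section $\gamma(x):=x/(1+x)$.

\subsection{A determinant inequality}

\begin{lm}
\label{l: determinant}
For positive semidefinite matrices $A,B$ we have
\[
\tau\log(1+A+B)\leq\tau\log(1+A)+\tau\log(1+B)-\tau\big(\gamma(A)\gamma(B)\big).
\]
\end{lm}

\begin{proof}
We have
\[
1+A+B=(1+A)(1+B)-AB=(1+A)\big(1-\gamma(A)\gamma(B)\big)(1+B).
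\]
The eigenvalues of $\gamma(A)\gamma(B)$ are those of $\gamma(A)^{1/2}\gamma(B)\gamma(A)^{1/2}$, so they lie in $[0,1)$. Take the logarithm of the determinant and use $\log(1-\lambda)\leq-\lambda$.
\end{proof}

\subsection{The recursion}

\begin{prop}
\label{p: decay}
For all $n\geq0$ we have $\Phi_n\leq(1+n/16)^{-1/2}$.
\end{prop}

\begin{proof}
For $s>0$, set
\[
L_n(s):=\E\,\tau\log(1+sF_n),\qquad\Gamma_n(s):=\E\,\tau\big(\gamma(sF_n)\big).
\]
Since $\gamma(x)\leq x$, we have $\Gamma_n(s)\leq s$. For $x\geq0$,
\[
\int_0^\infty\log(1+sx)\frac{\dd s}{s^{3/2}}=2\pi\sqrt x,\qquad\int_0^\infty\gamma(sx)\frac{\dd s}{s^{3/2}}=\pi\sqrt x,
\]
and therefore
\begin{equation}
\label{integrals}
\int_0^\infty L_n(s)\frac{\dd s}{s^{3/2}}=2\pi\Phi_n,\qquad\int_0^\infty\Gamma_n(s)\frac{\dd s}{s^{3/2}}=\pi\Phi_n.
\end{equation}

The variables $\omega_v$ are independent and uniformly distributed. By \eqref{symmetry}, the distribution of $F_n$ is thus invariant under conjugation by $\sigma_1$ or $\sigma_3$ in any one tensor factor. These matrices generate $M_{2^n}$, so $\E\,\gamma(sF_n)$ is a scalar, necessarily equal to $\Gamma_n(s)$.

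Splitting the indices into the two blocks of level $1$, we see that $F_{n+1}$ has the distribution of $A+B$, where
\[
A:=P_{t'}\otimes F',\qquad B:=P_{t''}\otimes F''.
\]
Here $t',t'',F',F''$ are independent, $t',t''$ are uniformly distributed, and $F',F''$ are copies of $F_n$. If $h(0)=0$, then $h(A)=P_{t'}\otimes h(F')$. Hence
\[
\E\,\tau\log(1+sA)=\tfrac12L_n(s),\qquad\E\,\gamma(sA)=\tfrac12\Gamma_n(s),
\]
and the same holds for $B$. Since $A$ and $B$ are independent, Lemma \ref{l: determinant} yields
\[
L_{n+1}(s)\leq L_n(s)-\tfrac14\Gamma_n(s)^2.
\]
By \eqref{integrals}, it follows that
\begin{equation}
\label{decrement}
\Phi_{n+1}\leq\Phi_n-\frac{\Delta}{8\pi},\qquad\Delta:=\int_0^\infty\Gamma_n(s)^2\frac{\dd s}{s^{3/2}}.
\end{equation}

To bound $\Delta$ from below, split the second integral in \eqref{integrals} at $s_0:=(\pi\Phi_n/4)^2$. We use $\Gamma_n(s)\leq s$ for $s<s_0$ and the Cauchy--Schwarz inequality for $s>s_0$. This gives
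\[
\pi\Phi_n\leq2\sqrt{s_0}+\Big(\frac{2\Delta}{\sqrt{s_0}}\Big)^{1/2}=\frac{\pi\Phi_n}2+\Big(\frac{8\Delta}{\pi\Phi_n}\Big)^{1/2},
\]
that is, $\Delta\geq\pi^3\Phi_n^3/32$. Since $\pi^2>8$, \eqref{decrement} implies $\Phi_{n+1}\leq\Phi_n(1-\Phi_n^2/32)$. Consequently
\[
\Phi_{n+1}^{-2}\geq\Phi_n^{-2}\Big(1+\frac{\Phi_n^2}{16}\Big)=\Phi_n^{-2}+\frac1{16},
\]
and the claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: main}]
The first estimate is Proposition \ref{p: Carleson}. By \eqref{F} and Proposition \ref{p: decay},
\[
\|b\|_*\geq\frac{(b,b)}{\|b\|_{H^1_c}}=\frac1{\Phi_n}\geq\frac{\sqrt n}4.\qedhere
\]
\end{proof}

\section{Consequences and questions}
\label{s: consequences}

We write $b^{(n)}$ for the sequence constructed in Section \ref{s: construction}.

\subsection{Infinite dimensions}

The definitions of the introduction make sense when the $f_R$ are trace class operators and the $b_R$ are bounded operators on $\ell^2$. In \eqref{sparse} we then take weak* measurable functions $\f_R$.

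\begin{cor}
Part (2) of Theorem \ref{t: duality} holds for sequences of bounded operators on $\ell^2$. Moreover, there is a sequence $b$ of positive operators on $\ell^2$ with $\|b\|_{\BMO_c}\leq3$ that does not define a bounded functional on $H^1_c$.
\end{cor}

\begin{proof}
Let $p_d$ be the projection onto the first $d$ coordinates. Finite matrices are dense in the trace class, so $\|b\|_*=\sup_d\|p_dbp_d\|_*$. Compressing the functions $\f_R$ gives $\Lambda(p_dbp_d)\leq\Lambda(b)$. Since $p_db_R^*p_db_Rp_d\to b_R^*b_R$ strongly, taking weak* limits gives $\Lambda(b)\leq\sup_d\Lambda(p_dbp_d)$. This proves the first assertion. For the second, take the block diagonal sequence $b:=\bigoplus_nb^{(n)}$.
\end{proof}

\subsection{The John--Nirenberg inequality}

Let $b_\Omega$ denote the restriction of $b$ to the rectangles contained in $\Omega$.

\begin{cor}
Let $2<p<\infty$.
\begin{enumerate}
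\item For every sequence $b$ in $M_d$ and every open set $\Omega$ of finite measure,
\[
\int\tau\big((Sb_\Omega)^p\big)\lesssim_p\|b\|_*^p\,|\Omega|.
\]
\item Here $\|b\|_*$ cannot be replaced by $\|b\|_{\BMO_c}$, since
\[
\int_{[0,1)^2}\tau\big((Sb^{(n)})^p\big)\geq\Big(\frac n{16}\Big)^{p/2-1}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) We may assume that $b$ is finitely supported. Let $\f_R$ be as in \eqref{sparse} with $\Lambda=\|b\|_*^2$. Let $\f_{kl}$ be the sum of the $\f_R$ over the rectangles $R\subseteq\Omega$ with sides $2^{-k}$ and $2^{-l}$. Then
\[
(Sb_\Omega)^2\leq\sum_kE^1_k\sum_lE^2_l\f_{kl},\qquad\sum_{k,l}\f_{kl}\leq\Lambda\1_\Omega,
\]
where $E^1_k$ and $E^2_l$ are the dyadic conditional expectations in the two variables. Junge's dual Doob inequality \cite{junge} states that $\|\sum_kE_kz_k\|_r\lesssim_r\|\sum_kz_k\|_r$, $1\leq r<\infty$, for the conditional expectations $E_k$ of a filtration and positive elements $z_k$ of a noncommutative $L^r$ space. We apply it twice with $r=p/2$.

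(2) By \eqref{F} and H\"older's inequality,
\[
1=\E\,\tau(F_n)\leq\Phi_n^{(p-2)/(p-1)}\big(\E\,\tau(F_n^{p/2})\big)^{1/(p-1)}.
\]
Now use Proposition \ref{p: decay}.
\end{proof}

\subsection{Atoms}

The product analogue of a column atom of Mei \cite{mei} is a sequence $f$ such that, for some open set $\Omega$ of finite measure,
\[
f=f_\Omega,\qquad\tr\bigg[\bigg(\sum_Rf_R^*f_R\bigg)^{1/2}\bigg]\leq|\Omega|^{-1/2}.
\]

\begin{cor}
If $b^{(n)}=\sum_k\lambda_kf^k$ coefficientwise, where the $f^k$ are atoms, then
\[
\sum_k|\lambda_k|\geq\frac{\sqrt n}{12}\,\|b^{(n)}\|_{H^1_c}.
\]
\end{cor}

\begin{proof}
Let $f$ be an atom on $\Omega$. The column $(f_R)_{R\subseteq\Omega}$ has trace norm at most $|\Omega|^{-1/2}$, and the column $(b^{(n)}_R)_{R\subseteq\Omega}$ has operator norm at most $3|\Omega|^{1/2}$. Hence $|(f,b^{(n)})|\leq3$. It follows that $d=(b^{(n)},b^{(n)})\leq3\sum_k|\lambda_k|$, while $\|b^{(n)}\|_{H^1_c}\leq4d/\sqrt n$.
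\end{proof}

\subsection{Open questions}

Let $C(d)$ be the best constant in $\|b\|_*\leq C(d)\|b\|_{\BMO_c}$ for sequences in $M_d$. Theorems \ref{t: main} and \ref{t: duality}, together with \eqref{trivial}, give
\[
\tfrac1{12}\sqrt{\lfloor\log_2d\rfloor}\leq C(d)\leq2\sqrt d.
\]

\begin{quest}
\label{q: growth}
Is $C(d)$ bounded by a constant times $\sqrt{\log d}$ for $d\geq2$?
\end{quest}

One could also test on ``projection-valued open sets''. If the $q_R$ are orthogonal projections in $M_d$, then \eqref{sparse} implies
\begin{equation}
\label{projections}
\sum_R\tr(b_R^*b_Rq_R)\leq\Lambda\int\rank\bigg(\bigvee_{R\ni x}q_R\bigg)\dd x.
\end{equation}
This condition is therefore necessary for $\|b\|_*^2\leq\Lambda$. Our results do not decide whether it is sufficient.

\begin{quest}
Suppose that \eqref{projections} holds for all families of projections $(q_R)$. Is $\|b\|_*^2$ bounded by an absolute constant times $\Lambda$?
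\end{quest}

\section{Appendix}

\subsection{A majorant of least trace}

The following duality was used for \eqref{min max}. It is well known in quantum detection theory \cite{ykl}, and we include a proof.

\begin{lm}
\label{l: min max}
Let $u_1,\dots,u_m\in M_d$ be positive semidefinite, $m\geq1$. Then
\[
\min\{\tr V:\ V\geq u_l\ \forall l\}=\max\bigg\{\sum_l\tr(\f_lu_l):\ \f_l\geq0,\ \sum_l\f_l\leq1\bigg\}.
\]
\end{lm}

\begin{proof}
Both extrema are attained, by compactness. Call the minimum $\mu$. For admissible $V$ and $(\f_l)$ we have $\sum_l\tr(\f_lu_l)\leq\sum_l\tr(\f_lV)\leq\tr V$, so the maximum is at most $\mu$.

The affine set $\{(\tr V,V-u_1,\dots,V-u_m):V=V^*\}$ does not meet the open convex set $\{(t,Z_1,\dots,Z_m):t<\mu,\ Z_l>0\}$. Separating them, we find $\lambda\geq0$ and $\f_l\geq0$, not all zero, such that
\[
\lambda\tr V-\sum_l\tr\big(\f_l(V-u_l)\big)\geq\lambda\mu,\qquad\forall V=V^*.
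\]
The part that is linear in $V$ must vanish, so $\sum_l\f_l=\lambda$. In particular $\lambda>0$, and we may assume that $\lambda=1$. Taking $V=0$ gives $\sum_l\tr(\f_lu_l)\geq\mu$.
\end{proof}

\end{document}
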